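\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Int}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bg}{\mathbf g}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bT}{\mathbf T}
\newcommand{\hM}{\widehat M}
\newcommand{\ep}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Creased initial data without spin]{The positive mass theorem for creased initial data:\\ inequality and rigidity without spin}
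\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove $E\ge|P|$ for asymptotically flat initial data with creases, in every dimension $n\ge3$ and with no spin assumption. At a crease the two sides may differ by an arbitrary position-dependent boost. We also settle the equality case. If $E=|P|$, the data carry a parallel null vector that is continuous across the creases, and each smooth piece lies in a pp-wave. If $E=0$, the data form a folded spacelike graph in Minkowski space.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement}
Let $M^n$, $n\ge3$, be a connected manifold with compact, possibly empty, boundary. Let $\Sigma\subset\Int M$ be a compact co-oriented hypersurface without boundary. It may be disconnected and need not separate. Let $\hM$ be $M$ cut along $\Sigma$. A \emph{creased initial data set} $(M,g,k,f)$ consists of a Riemannian metric $g$ and a symmetric $2$-tensor $k$, both smooth on $\hM$ up to the boundary, and a function $f\in C^\infty(\Sigma)$. The two sides must induce the same metric $\gamma$ on $\Sigma$.

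The unit normals $\nu^\pm$ of $\Sigma$ point from the $-$ side to the $+$ side. On $\partial M$ the unit normal $\nu$ points out of $M$. Put
\[
\mu=\tfrac12\big(R_g+(\tr k)^2-|k|^2\big),\qquad J=\dvg k-d\tr k,
\]
and, on each side of $\Sigma$ and likewise on $\partial M$,
\[
H=\dvg_\Sigma\nu,\qquad \tau=\tr_\gamma k,\qquad \omega=k(\nu,\cdot)|_{T\Sigma}.
\]
We always assume asymptotic flatness. That is, outside a compact set $M$ consists of finitely many ends, each the complement of a ball in $\R^n$, on which
\begin{equation}\label{AF}
g-\delta\in C^{2,\alpha}_{-q},\qquad k\in C^{1,\alpha}_{-1-q},\qquad \mu,J=O(r^{-n-q_0}).
\end{equation}
Here $\frac{n-2}2<q<n-2$, $0<\alpha<1$ and $q_0>0$. With $c_n=(n-1)|S^{n-1}|$, the ADM energy and momentum of an end are
\[
E=\frac1{2c_n}\lim_{r\to\infty}\int_{S_r}(g_{ij,i}-g_{ii,j})\nu^j,\qquad
P_i=\frac1{c_n}\lim_{r\to\infty}\int_{S_r}(k_{ij}-(\tr k)g_{ij})\nu^j .
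\]
We call the data \emph{admissible} if the following three conditions hold.
\begin{enumerate}
\item[(A1)] $\mu\ge|J|$ on $\hM$.
\item[(A2)] On $\Sigma$,
\[
H_-\cosh f+\tau_-\sinh f-H_+\ \ge\ \sqrt{(H_-\sinh f+\tau_-\cosh f-\tau_+)^2+|\omega_-+df-\omega_+|^2}.
\]
\item[(A3)] Each component of $\partial M$ is weakly future or past trapped: $\theta:=H+\varsigma\tau\ge0$ for a sign $\varsigma$ depending on the component.
\end{enumerate}
Condition (A2) is the crease condition of Kazaras, Khuri and Lin \cite{KKL}.

Let $\cT=\R e_0\oplus T\hM$ be the Lorentzian bundle in which $e_0$ is a future unit normal to $T\hM$. It has the metric connection
\[
\nabla_U(Ne_0+X)=\big(U(N)+k(U,X)\big)e_0+\nabla^g_UX+Nk(U,\cdot)^\sharp .
\]
We glue its two sides along $\Sigma$ by the identity on $T\Sigma$ and by
\begin{equation}\label{boost}
e_0^+=\cosh f\,e_0^-+\sinh f\,\nu^-,\qquad \nu^+=\sinh f\,e_0^-+\cosh f\,\nu^-.
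\end{equation}
Continuity across $\Sigma$ always refers to this gluing.

A \emph{pp-wave} is a Lorentzian manifold with a parallel null vector field $Y\neq0$ such that $\Rm(U,V,\cdot,\cdot)=0$ for all $U,V\in Y^\perp$. Equivalently, its metric is locally $2\,du\,dv+\Phi(u,x)\,du^2+|dx|^2$; see \cite{LS}.

\begin{theorem}\label{main}
Let $(M^n,g,k,f)$, $n\ge3$, be admissible, and let $(E,P)$ belong to one of its ends.
\begin{enumerate}
\item[(a)] $E\ge|P|$.
\item[(b)] If $E=|P|$, then $\partial M=\emptyset$ and $M$ is homeomorphic to $\R^n$. There is a null section $Y=Ne_0+X$ of $\cT$, with $N>0$, that is parallel on $\hM$ and continuous across $\Sigma$. The metric
\begin{equation}\label{KD}
\bg=-N^2dt^2+g_{ij}(dx^i+X^idt)(dx^j+X^jdt)
\end{equation}
makes each component of $\R\times\hM$ a pp-wave, and it induces $(g,k)$ on $\{t=0\}$.
\item[(c)] If $E=0$, there is a homeomorphism from $M$ onto an entire graph in Minkowski space that is a smooth spacelike immersion on $\hM$ and induces $(g,k)$. Its normal frames on the two sides of $\Sigma$ are related by \eqref{boost}.
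\item[(d)] If $E=|P|$ and $g-\delta\in C^{m,\alpha}_{-q}$ for some $m\ge2$ with $q+m+\alpha>n-1$, then $E=0$. For $n=3,4$ this decay condition always holds.
\end{enumerate}
\end{theorem}

\subsection{Previous results and what is new}
For $k=0$ and $f=0$, the positive mass theorem with corners is due to Miao \cite{Miao} and Shi--Tam \cite{ST}. For general $k$ the best previous results are these.
\begin{itemize}
\item Tsang \cite{Tsang} treated $n=3$ and $f=0$, under a topological hypothesis.
\item Kazaras--Khuri--Lin \cite{KKL} proved $E\ge|P|$ under (A2) for \emph{spin} manifolds, with slightly weaker decay than \eqref{AF}. They proved Minkowski rigidity for spin manifolds with $C^{3,\alpha}_{-q}$ decay, $q>\max(\frac12,n-3)$. Ellithy--Kakkat--McCormick \cite{EKM} allow a trapped boundary in the inequality, again for spin manifolds.
\item Jang--Wood \cite{JW} proved $E\ge|P|$ without spin in all dimensions, when $f=0$ and $\tau_-=\tau_+$. For $n\ge8$ they assume decay of derivatives of all orders. They observe that their mollification does not need $\tau_-=\tau_+$, and they leave the equality case open.
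\end{itemize}

Part (a) extends \cite{JW} to the full condition (A2) and removes its extra hypothesis for $n\ge8$. It also removes the spin assumption from \cite{KKL}. It can therefore replace that theorem in applications such as \cite{EKM,FHH}.

Parts (b)--(d) answer the equality question raised in \cite{JW}. They go beyond \cite{KKL} even for spin manifolds, since (b) and (c) need no additional decay.

We claim no novelty when $\Sigma=\emptyset$. In that case rigidity is due to Huang--Lee \cite{HL1}, Hirsch--Zhang \cite{HZ} and Hirsch--Huang \cite{HH}, and trapped boundaries are treated in \cite{LLU}. The threshold in (d) is the one found in \cite{HZ} for smooth data. The examples in \cite{HL2,HZ} show that pp-waves do occur for $n\ge5$.

The only positive mass theorem we use is the following.

\begin{theorem}[{\cite[Theorem 1]{EHLS}} for $n\le7$; {\cite[Theorem 1.2]{HKLZ}} for all $n$; see also \cite{BW}]\label{smooth}
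Let $(M^n,g,k)$ be smooth, connected, complete, without boundary, and with one end. Suppose that $g-\delta\in C^m_{-q}$, $k\in C^m_{-1-q}$ and $\mu,J\in C^m_{-n-q_0}$ for all $m$, with $q,q_0$ as above. If $\mu\ge|J|$, then $E\ge|P|$.
\end{theorem}

For $n\ge8$ this input comes from the 2026 preprints just cited.

To prove (a), we make all inequalities strict, remove the boost by bending one side in an auxiliary spacetime, and smooth locally. For rigidity we follow the variational strategy of Bartnik \cite{Bartnik} and Huang--Lee \cite{HL1,HL2}. We obtain the multiplier by extending a positive functional. This makes it causal from the start and requires no surjectivity theory at the crease. The differential inequalities \eqref{ineq} for its length come from Hirsch--Huang \cite{HH}, as does the plan of showing it null, then parallel, then with flat leaves. We carry out that plan by integral arguments that pass through $\Sigma$.

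\section{Preliminaries}

Cut off all other ends along large spheres. These satisfy $H>|\tau|$, so \emph{we may assume that $M$ has one end}. This also suffices for (b), since $\partial M=\emptyset$ then shows that nothing was cut off. Decrease $q_0$ so that $q_0<q-\frac{n-2}2$, fix $0<\eta<q_0$, and extend $r$ to a positive continuous function on $M$.

For a covector $\beta$ on $\cT$, write $\beta\ge0$ if $\beta$ is nonnegative on future causal vectors. This means that $\beta(e_0)$ is at least the norm of $\beta|_{TM}$. Write $\beta>0$ if this inequality is strict. For $Y=Ne_0+X$, with $Y^\top$ its part tangent to $\Sigma$ or $\partial M$, define
\[
T(Y)=N\mu+J(X),\qquad B(Y)=NH+\langle X,\nu\rangle\tau-\omega(Y^\top),\qquad S=B_--B_+-df .
\]
Here $df(Y)=df(Y^\top)$. Evaluating $S$ on $e_0^+$, $\nu^+$ and $T\Sigma$ shows that (A2) says $S\ge0$. Also $\theta=B(e_0+\varsigma\nu)$.

Let $\cC$ be the Banach space of continuous triples $(T',S',\theta')$ of this type, with norm
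\[
\sup r^{n+\eta}|T'|+\sup|S'|+\sup|\theta'|.
\]
Let $\cK\subset\cC$ be the convex cone of nonnegative triples. Admissibility says
\[
\bT:=(T,S,\theta)\in\cK .
\]
To compare with other data $(g',k',f')$, we identify the two bundles by the isometry that fixes $e_0$ and equals $(g^{-1}g')^{-1/2}$ on $TM$. For $S$ we use this isometry on the $+$ side. In the interior, this amounts at first order to using the modified constraint operator of \cite{CH}.

We use three standard facts.

\emph{Boosts.} Suppose the data lie in a spacetime with Einstein tensor $G$. Then $T=G(e_0,\cdot)$, $H=\dvg_\Sigma\nu$, $\tau=\dvg_\Sigma e_0$ and $\omega=\langle\nabla e_0,\nu\rangle$. So boosting the frame $(e_0,\nu)$ by an angle $f$ replaces $B$ by $B-df$.

\emph{Gaussian coordinates.} Let $g=ds^2+\gamma_s$ and $\nu=\partial_s$, and let $H,\tau,\omega$ refer to the level sets of $s$. Then
\begin{equation}\label{principal}
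\mu=-\partial_sH+\cdots,\qquad J(\nu)=-\partial_s\tau+\cdots,\qquad J^\top=\partial_s\omega+\cdots .
\end{equation}
In short, $T=-\partial_sB+\cdots$. The omitted terms contain neither $\partial_s^2g$ nor $\partial_sk$.

\emph{Conformal changes.} Let $w$ be continuous on $M$ and smooth on $\hM$. Define $\cD w=(\cD_0w,\cD_1w,\partial_\nu w)$ by
\[
\cD_0w(Y)=-N\Delta w+k(X,\nabla w),\qquad \cD_1w(Y)=N_-\partial_\nu w_--N_+\partial_\nu w_+,
\]
where $N_\pm=-\langle Y,e_0^\pm\rangle$. The data $(e^{2w}g,e^wk,f)$ satisfy
\begin{equation}\label{conf}
\begin{gathered}
e^{2w}T'(Y)=T(Y)+(n-1)\big(\cD_0w(Y)-\tfrac{n-2}2N|dw|^2\big),\\
e^wS'=S+(n-1)\cD_1w,\qquad e^w\theta'=\theta+(n-1)\partial_\nu w .
\end{gathered}
\end{equation}

\section{The inequality}

We add a large coordinate sphere $\{r=R\}$ to $\Sigma$, with $f=0$ and hence $S=0$ on it. This does not affect Theorem \ref{main}, because a continuous, piecewise parallel section for a smooth connection is smooth.

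\begin{lemma}\label{super}
For large $R$ there is a function $v$, continuous on $M$ and smooth on $\hM$, such that $\cD v\in\Int\cK$ and $v=r^{2-n}-r^{2-n-\eta}$ for $r\ge R$.
\end{lemma}

\begin{proof}
The covectors $Y\mapsto N_\pm$ are positive. So $\cD_1w>0$ wherever the outward derivatives of $w$ from both sides are nonnegative and one of them is positive.

Let $v_0=r^{2-n}-r^{2-n-\eta}$ on $M_0=\{r\ge R\}$, extended by a constant. On $M_0$,
\[
-\Delta v_0-|k||dv_0|=\eta(n-2+\eta)r^{-n-\eta}+O(r^{-n-q}).
\]
For large $R$ this is at least a positive multiple of $r^{-n-\eta}$, and $\cD_1v_0>0$ on $\{r=R\}$.

Let $M_j$ be the union of the components of $\hM$ at distance $j$ from $M_0$ in the adjacency graph. For $j\ge1$ solve $\Delta h=-\ep$ on $M_j$, with $h=0$ on the boundary components glued to $M_{j-1}$ and $h=1$ on all others. Every component of $M_j$ has boundary of the first kind. By the Hopf lemma, the outward derivative of $h$ is positive on the boundary of the second kind when $\ep=0$, and hence for a small $\ep>0$.

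Extend $h$ by $0$ to $M_i$ for $i<j$ and by $1$ for $i>j$. The result is continuous. Put $v_j=1-e^{-\lambda h}$, where $4\lambda\ep>\max_{M_j}|k|^2$. On $M_j$,
\[
-\Delta v_j-|k||dv_j|=\lambda e^{-\lambda h}\big(\ep+\lambda|dh|^2-|k||dh|\big)>0 .
\]
Thus $\cD v_j$ is positive on $M_j$ and on its boundary of the second kind. Elsewhere it vanishes, except on the creases between $M_{j-1}$ and $M_j$, where $\cD_1v_{j-1}>0$. Take $v=v_0+\sum_j\ep_jv_j$ with $1\gg\ep_1\gg\ep_2\gg\cdots>0$.
\end{proof}

The next result smooths a strict crease without changing anything away from it. For related smoothing results see \cite{Miao,Lin,JW}.

\begin{proposition}\label{smoothing}
Suppose that $S>0$, and that $T>0$ along both sides of $\Sigma$. Then the data can be modified in an arbitrarily small neighborhood of $\Sigma$ so that they become smooth there, with $T>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: removing the boost.} Take a Gaussian collar $\{s\le0\}$ on the $-$ side on which $T>0$. For small $|t|$ consider the Lorentzian metric
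\[
-dt^2+g+2tk+t^2Q .
\]
At $t=0$ its Einstein tensor has $G(\partial_t,\cdot)=T$. The spatial part of $G$ is $Q-(\tr Q)g$ plus terms independent of $Q$. So we can choose the symmetric tensor $Q$ such that $G=\mu^{-1}T\otimes T$ at $t=0$. Then
\begin{equation}\label{dust}
G(e,\cdot)=\mu^{-1}T(e)\,T>0
\end{equation}
for every future unit timelike vector $e$ based at $t=0$. (Strictness matters here; see \cite{Gl}.)

Choose a compactly supported $\zeta$ with $\zeta(0)=0$, $\zeta'(0)=1$ and $|\zeta'|\le1$. Replace the collar by the graph
\[
t=\ep\,\zeta(s/\ep)\tanh f(x),\qquad x\in\Sigma,\ s\le0 .
\]
Its slope is at most $\max|\tanh f|+O(\ep)$, so it is spacelike. As $\ep\to0$, the unit normals of the modified part approach a fixed compact set of future unit vectors based on $\Sigma$. By \eqref{dust} and continuity, the induced data have $T>0$ for small $\ep$.

The boundary and its metric are unchanged, and its normal frame is boosted by $f$. The new data with angle $0$ therefore have the same $S$ as the old data with angle $f$.

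\emph{Step 2: the case $f=0$.} Glue the Gaussian collars, and extend $g_\pm=ds^2+\gamma_s^\pm$ and $k_\pm$ smoothly across $s=0$. Write $\gamma^+_s-\gamma^-_s=sb$ with $b$ smooth. Choose a smooth $\chi$ with $\chi(s)=\max(s,0)$ for $|s|\ge1$ and $\chi''>0$ on $(-1,1)$. Put $\chi_\ep(s)=\ep\chi(s/\ep)$ and
\[
g_\ep=g_-+\chi_\ep b,\qquad k_\ep=k_-+\chi_\ep'\,(k_+-k_-).
\]
These data are smooth and agree with the given data for $|s|\ge\ep$. By \eqref{principal},
\[
T_\ep=\chi_\ep''\,\Theta_1(x,s,\chi_\ep)+\Theta_0(x,s,\chi_\ep,\chi_\ep'),
\]
where $\Theta_0,\Theta_1$ are smooth and independent of $\ep$. Since $\frac12\tr_\gamma b=H_+-H_-$ on $\Sigma$, we have $\Theta_1(x,0,0)=B_--B_+=S$. Replacing $\chi_\ep$ by the functions $0$ and $s$ shows that $\Theta_0(x,0,0,0)=T_-$ and $\Theta_0(x,0,0,1)=T_+$.

Hence there is $c>0$ such that the following holds on $\{|s|\le\ep\}$ for small $\ep$, with respect to $g_\ep$. The covector $\Theta_1$ is uniformly positive, $\Theta_0$ is bounded, and $\Theta_0>0$ where $\chi'_\ep\notin[c,1-c]$. Where $\chi'_\ep\in[c,1-c]$ we have $\chi''_\ep\ge c'/\ep$ with $c'>0$, so the first term dominates. In both cases $T_\ep>0$.
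\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
\emph{Step 1: regularity at infinity.} Consider the group of maps $\Gamma x=\lambda Ox$, with $\lambda>0$ and $O\in SO(n)$. Choose smooth probability measures on it whose supports shrink to the identity. Far out in the end, let $g_j,k_j$ be the corresponding averages of $\lambda^{-2}\Gamma^*g$ and $\lambda^{-1}\Gamma^*k$. Join them to $g,k$ with a fixed cutoff in $\{r>2R\}$. The data $(g_j,k_j)$ converge to $(g,k)$ locally smoothly, and $(g_j-\delta,k_j)$ is bounded in $C^2_{-q}\times C^1_{-1-q}$.

The linearization of $(\mu,J)$ at $(\delta,0)$ commutes with $\Gamma^*$ up to powers of $\lambda$. It differs from $(\mu,J)$ by $O(r^{-2-2q})$. Hence $T_j=O(r^{-n-q_0})$ uniformly in $j$. Since $\eta<q_0<q$, the triples $\bT$ and $\cD v$ computed for $(g_j,k_j)$ converge in $\cC$ to those for $(g,k)$. The divergence theorem and dominated convergence give $(E_j,P_j)\to(E,P)$.

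Lie derivatives along the dilation and rotation fields can be moved onto the averaging measure. These fields are homogeneous and span each tangent space. So, for each $j$, the tensors $g_j-\delta$, $k_j$ and $T_j$ have their stated decay with derivatives of all orders.

\emph{Step 2: strictness.} Fix a small $\ep>0$ and then take $j$ large. By \eqref{conf}, Lemma \ref{super} and $|dv|^2=O(r^{-n-\eta})$, the data $(e^{2\ep v}g_j,e^{\ep v}k_j,f)$ have $T,S,\theta>0$. They have the decay required in Theorem \ref{smooth}, with $\eta$ in place of $q_0$. Their energy--momentum is as close to $(E,P)$ as we wish, so it suffices to prove (a) for them.

\emph{Step 3: removing the boundary.} If $\partial M\ne\emptyset$, take a second copy of $M$. Join each component $\Gamma$ of $\partial M$ to its twin by $\Gamma\times[0,1]$ with the product metric. Cut off the end of the second copy along a large sphere, where $\theta>0$ with $\varsigma=1$. Cap this sphere by a ball with any metric extending the boundary metric.

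On each new piece put $k=\varsigma\lambda g$, with $\lambda$ a large constant. Then $J=0$ and $\mu>0$ there. Regard the new pieces as the $+$ sides of new creases, with constant angle $f=\varsigma f_0$. As $f_0\to\infty$,
\begin{align*}
S(e_0^++\varsigma\nu^+)&=e^{f_0}\theta-H_+-(n-1)\lambda\ \longrightarrow\ \infty,\\
S(e_0^+-\varsigma\nu^+)&=e^{-f_0}(H_--\varsigma\tau_-)-H_++(n-1)\lambda\ \longrightarrow\ (n-1)\lambda-H_+>0 .
\end{align*}
The restriction of $S$ to $T\Sigma$ does not depend on $f_0$. For large $f_0$ the product of these two positive numbers exceeds the squared norm of that restriction, which means $S>0$.

Now smooth all creases by Proposition \ref{smoothing} and apply Theorem \ref{smooth}.
\end{proof}

\section{A causal Killing field and its junction conditions}

From now on $E=|P|$. Let $a=e_0+\hat a$, where $\hat a\in\R^n$ is any unit vector with $E+P\cdot\hat a=0$. Rotate the coordinates so that $\hat a=\partial_n$.

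\begin{proposition}\label{mult}
There is a section $Y=Ne_0+X$, smooth on $\hM$ and continuous across $\Sigma$, with the following properties.
\begin{enumerate}
\item[(i)] $N\ge|X|$, $N>0$, and $Y-a\in C^2_{-q}$.
\item[(ii)] $\mathcal L_Xg=-2Nk$, $T(Y)=0$ and $S(Y)=0$. On $\partial M$, $Y=N(e_0+\varsigma\nu)$.
\item[(iii)] For $\cE=dN+k(X,\cdot)$, the function $\cE(\nu)$ agrees on the two sides of $\Sigma$ and vanishes on $\partial M$.
\item[(iv)] For every compactly supported variation of creased data,
\begin{equation}\label{EL}
\int_{\hM}\dot T(Y)\,dV+\int_\Sigma\dot S(Y)\,dA+\int_{\partial M}N\dot\theta\,dA=0 .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a positive functional.} A variation is a triple $\xi=(\dot g,\dot k,\dot f)$, smooth on $\hM$ and $\Sigma$, such that $\dot g|_{T\Sigma}$ agrees on the two sides. Let $\mathcal V$ be spanned by the compactly supported variations, by $\xi_*=(2vg,vk,0)$, and by variations $\xi_b$, $b=(b_0,\vec b)\in\R^{1+n}$. The $\xi_b$ are supported in $\{r>R\}$, and near infinity they are given by
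\[
\dot g=b_0r^{2-n}\delta,\qquad \dot k-(\tr_\delta\dot k)\delta=\mathcal L_W\delta-(\dvg_\delta W)\delta,\qquad W=r^{2-n}\vec b .
\]
These solve the Euclidean linearized constraints, so $\dot T=O(r^{-n-q})$ for $\xi_b$. The resulting $\dot E$ and $\dot P$ are fixed nonzero multiples of $b_0$ and $\vec b$.

For $\xi\in\mathcal V$, the data $(g,k,f)+\ep\xi$ have energy--momentum $(E,P)+\ep(\dot E,\dot P)$. Writing $D\xi=(\dot T,\dot S,\dot\theta)$, we have
\[
\bT_\ep=\bT+\ep D\xi+O(\ep^2)\quad\text{in }\cC,
\]
because the terms quadratic in $\xi$ are $O(r^{2-2n})$. Put $p(\xi)=c_n(\dot E+\dot P\cdot\hat a)$. We claim that, for $s\in\R$,
\begin{equation}\label{pos}
D\xi+s\bT\in\cK\quad\Longrightarrow\quad p(\xi)\ge0 .
\end{equation}
If $D\xi+s\bT\in\Int\cK$, then for small $\ep>0$
\[
\bT_\ep=(1-\ep s)\bT+\ep\big(D\xi+s\bT+O(\ep)\big)\in\cK .
\]
Part (a), applied to these data, gives $p(\xi)\ge0$. By \eqref{conf} and Lemma \ref{super}, $D\xi_*+s_*\bT\in\Int\cK$ for $s_*=2\sup|v|$. Adding a small multiple of $(\xi_*,s_*)$ and passing to the limit proves \eqref{pos} in general.

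By \eqref{pos}, $\Lambda(D\xi+s\bT)=p(\xi)$ is a well-defined positive linear functional on a subspace of $\cC$ that meets $\Int\cK$. By the Riesz--Krein extension theorem, it extends to a continuous functional on $\cC$ that is nonnegative on $\cK$.

Let $\cC_0$ be the closure of the compactly supported triples. It contains $\bT$ and each $D\xi_b$. On $\cC_0$, the functional $\Lambda$ is represented by future causal vector measures $Y$ on $\hM$ and $Y_\Sigma$ on $\Sigma$, and by a nonnegative measure $y_\partial$ on $\partial M$. For compactly supported $\xi$ we have $\Lambda(D\xi)=0$.

\emph{Step 2: regularity.} Varying $k$ and $g$ in $\Int\hM$ gives, in the sense of distributions,
\[
\mathcal L_Xg=-2Nk,\qquad \nabla^2N-(\Delta N)g=(\Ric_g+k*k)N+\nabla k*X+k*\nabla X .
\]
In this step $\nabla$ is the Levi-Civita connection of $g$, and $*$ denotes contractions. Differentiating the first equation expresses $\nabla^2X$ through $\Rm_g*X$ and $\nabla(Nk)$. Therefore
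\begin{equation}\label{hess}
\nabla^2(N,X)=A_0(N,X)+A_1\nabla(N,X),
\end{equation}
where $A_0=O(r^{-2-q})$ and $A_1=O(r^{-1-q})$ are smooth on $\hM$. The trace of \eqref{hess} is elliptic, so $Y$ has a smooth density in $\Int\hM$. Along normal geodesics \eqref{hess} gives a linear ODE for $(N,X)$ and its first derivatives. Hence the density, also denoted $Y$, extends smoothly to $\partial\hM$.

\emph{Step 3: boundary values.} Work in Gaussian coordinates on one side of $\Sigma$, or at $\partial M$. Let $\beta$ be any smooth covector field along this hypersurface. Choose $s$-independent symmetric tensors $b$ (tangential) and $c$ with
\[
\tfrac12\tr_\gamma b=\beta(e_0),\qquad \tr_\gamma c=\beta(\nu),\qquad c(\nu,\cdot)^\top=-\beta^\top .
\]
Suppose $\chi(0)=0$. By \eqref{principal}, the one-sided variation $(\chi(s)b,\chi'(s)c,0)$ has
\[
\dot B=\chi'(0)\beta,\qquad \dot T=-\chi''\beta+O\big(|s\chi''|+|\chi'|+|\chi|\big).
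\]
Let $\zeta$ be a cutoff equal to $1$ near $0$, and let $\ep\to0$ in the identity $\Lambda(D\xi)=0$. The choice $\chi=s^2\zeta(s/\ep)$ shows that the measure $Y$ has no part supported on $\partial\hM$. The choice $\chi=s\zeta(s/\ep)$ then gives
\[
Y_-\,dA=Y_\Sigma=Y_+\,dA\quad\text{on }\Sigma,\qquad Y\,dA=(e_0+\varsigma\nu)\,y_\partial\quad\text{on }\partial M .
\]
This proves continuity and (iv). Since $\Lambda(\bT)=0$ and all three integrands are nonnegative, we get $T(Y)=0$, $S(Y)=0$ and $N\theta=0$. This completes (ii).

Now insert $\xi=(2wg,wk,0)$ in \eqref{EL}, with $w$ compactly supported. Using \eqref{conf} and integrating by parts gives $\int_{\hM}\langle\cE,dw\rangle\,dV=0$. As $w$ is arbitrary, (iii) follows.

\emph{Step 4: asymptotics.} In the end, \eqref{hess} gives
\[
|\partial^2Y|\le Cr^{-q}\big(r^{-2}|Y|+r^{-1}|\partial Y|\big).
\]
Gronwall's inequality along rays shows that $\partial Y$ is bounded. Then $\partial^2Y=O(r^{-1-q})$, so $\partial Y$ has a limit at infinity. The limit is zero because $N\ge|X|$.

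If $\partial Y=O(r^{-\beta})$ with $0\le\beta<1$, the displayed inequality improves this to $O(r^{-\beta-q})$. After finitely many steps $Y$ is bounded, and then $Y-Y_\infty\in C^2_{-q}$ for a constant $Y_\infty=N_\infty e_0+X_\infty$.

Integrate $\Lambda(D\xi_b)=\int\dot T(Y)\,dV$ by parts. By Step 2 only the flux at infinity remains, and it equals $c_n(N_\infty\dot E+X_\infty\cdot\dot P)$. Comparing with $p(\xi_b)$ for all $b$ gives $Y_\infty=a$.

\emph{Step 5: $N>0$.} Suppose $N(x)=0$, so that $Y(x)=0$. We claim $dN(x)=0$. In the interior this holds because $N\ge0$. On $\Sigma$ we have $\partial_\nu N_-\le0\le\partial_\nu N_+$ at $x$, and these numbers are equal by (iii). On $\partial M$, (iii) gives $\partial_\nu N=0$. Tangential derivatives vanish in both cases.

Since $|X|\le N$, the first derivatives of $X$ vanish at $x$ too. By \eqref{hess}, $Y$ vanishes on every component of $\hM$ adjacent to $x$. By continuity and connectedness $Y\equiv0$, contradicting $Y_\infty=a$.
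\end{proof}

Give $\R\times\hM$ the metric $\bg$ of \eqref{KD}. By (ii) it induces $(g,k)$ on $\{t=0\}$, and $Y=\partial_t$ is a Killing field. From now on $\nabla$, $\Box$, $\Ric$ and $\Rm$ without subscripts refer to $\bg$. Put
\[
\phi=-\langle Y,Y\rangle\ge0,\qquad F(U,V)=\langle\nabla_UY,V\rangle .
\]
Then $F$ is a $2$-form, $d\phi=2F(Y,\cdot)$, $\cE=F(e_0,\cdot)$, and $\nabla^\mu F_{\mu\nu}=-\Ric(Y,\cdot)_\nu$.

Along $\partial\hM$ put $*Y=N\nu+\langle X,\nu\rangle e_0$. This vector is unchanged by boosts of the frame, so it is continuous across $\Sigma$. It is orthogonal to $Y$ and to $T\Sigma$, and its squared length is $\kappa^2:=\phi+|Y^\top|^2$.

Let $\Sigma^*=\{x\in\Sigma:\kappa>0\}$. Then $\cS=\R\times\Sigma^*$ is timelike, both sides induce the same metric $\mathbf q$ on it, and its unit normal is $\bn=*Y/\kappa$. Let $K_\pm=\nabla\bn$ be its two second fundamental forms. Square brackets denote the $-$ value minus the $+$ value. On the remaining boundary,
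\begin{equation}\label{degenerate}
\phi=0,\quad Y^\top=0,\quad *Y=\pm Y\qquad\text{on }(\Sigma\setminus\Sigma^*)\cup\partial M .
\end{equation}

The next lemma gives the null dust equation (cf.\ \cite{HL2}) together with Israel's junction condition \cite{Israel}.

\begin{lemma}\label{einstein}
There are functions $\rho,\sigma\ge0$ with $\rho\phi=0$ and $\sigma\phi=0$ such that
\[
\Ric=\rho\,Y^\flat\otimes Y^\flat,\qquad [K]=\sigma\,Y^\flat\otimes Y^\flat .
\]
In particular $\nabla^\mu F_{\mu\nu}=0$, and $F$ is continuous across $\Sigma^*$.
\end{lemma}

\begin{proof}
A nonnegative covector that annihilates $Y$ is a multiple of $Y^\flat$. So $T=-\lambda Y^\flat$ and $S=-\lambda'Y^\flat$, where $\lambda,\lambda'\ge0$ vanish wherever $\phi>0$.

The Killing identity gives $\Ric(Y,e_0)=\dvg_g\cE$, and hence
\begin{equation}\label{bulk}
T(Y)=\dvg_g\cE+\tfrac12NR_{\bg}.
\end{equation}
On $\Sigma^*$ write $Y=Y^\top+\kappa\bu$. The boost angles from the frames $(e_0^\pm,\nu^\pm)$ to $(\bu,\bn)$ differ by $f$. Therefore
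\begin{equation}\label{shell}
S(Y)=\big[\kappa\dvg_\Sigma\bn-\langle\nabla_{Y^\top}\bu,\bn\rangle\big]
=\big[\kappa\tr K+K(Y,\bu)\big]=\big[\kappa\tr K-\cE(\nu)\big].
\end{equation}
Here we used $\dvg_\Sigma\bn=\tr K+K(\bu,\bu)$ and $K(Y,\bu)=-F(\bu,\bn)=-F(e_0,\nu)$.

Let $\mathbf h$ be a $t$-independent symmetric tensor on $\R\times\hM$ whose pullbacks to $\cS$ from the two sides agree. Assume its spatial support is compact and avoids $(\Sigma\setminus\Sigma^*)\cup\partial M$. The metric $\bg+\ep\mathbf h$ induces creased data on $\{t=0\}$, where the angle on $\Sigma^*$ is chosen to make $\partial_t$ continuous.

Identities \eqref{bulk} and \eqref{shell} use only that $\partial_t$ is Killing and continuous, so they hold for every small $\ep$. The $\cE$ terms cancel on integration. Hence, at $\ep=0$,
\[
\frac d{d\ep}\Big(\int T(\partial_t)\,dV+\int_\Sigma S(\partial_t)\,dA\Big)
=\frac d{d\ep}\Big(\frac12\int R_{\bg}\,N\,dV+\int_{\Sigma^*}[\tr K]\,\kappa\,dA\Big),
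\]
with the integrals taken over a small neighborhood of the support of $\mathbf h$.

On the left, the variations of $T$ and $S$ contribute zero by \eqref{EL}. The variations of the measures contribute zero because $T(Y)=S(Y)=0$. Under our isometric identifications, the variation $\dot Y$ of $\partial_t$ satisfies $2\langle Y,\dot Y\rangle=\mathbf h(Y,Y)$. So the left side is
\[
-\tfrac12\int\lambda\,\mathbf h(Y,Y)\,dV-\tfrac12\int_{\Sigma^*}\lambda'\,\mathbf h(Y,Y)\,dA .
\]
The right side is the variation, per unit $t$, of the Einstein--Hilbert action with its Gibbons--Hawking--York boundary terms. By the standard formula (see \cite{BY}) it equals
\[
-\tfrac12\int\langle G,\mathbf h\rangle N\,dV-\tfrac12\int_{\Sigma^*}\big\langle[K-(\tr K)\mathbf q],\mathbf h\big\rangle\kappa\,dA .
\]
Thus $NG=\lambda Y^\flat\otimes Y^\flat$ and $\kappa[K-(\tr K)\mathbf q]=\lambda'Y^\flat\otimes Y^\flat$. Both right sides are trace-free, which gives the two equations.

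It follows that $\Ric(Y,\cdot)=0$ and $[K](Y,\cdot)=0$. The latter shows that $\nabla_UY$ is continuous for $U$ tangent to $\cS$. By antisymmetry these derivatives determine $F$.
\end{proof}

\section{The Killing field is null and parallel}

We begin with two tools for working across $\Sigma$.

\emph{Green's formula.} Put $dm=N\,dV$ and $A=g^{-1}-N^{-2}X\otimes X\ge0$. For $t$-independent $\psi$ we have $\Box\psi=N^{-1}\dvg_g(NA\,d\psi)$. The boundary flux is $NA(d\psi,\nu^\flat)=d\psi(*Y)$. By \eqref{degenerate} it vanishes on $(\Sigma\setminus\Sigma^*)\cup\partial M$. Hence, if $\bn(\psi)$ is continuous across $\Sigma^*$, then
\begin{equation}\label{green}
\int\zeta\,\Box\psi\,dm=-\int A(d\zeta,d\psi)\,dm
\end{equation}
for continuous, piecewise smooth $\zeta$, provided $\zeta$ or $\psi$ has compact support.

\emph{The $Y$-adapted smooth structure.} Project $\nu^+$ along $Y$ to the tangent space of the $-$ side. The result has positive $\nu^-$ component, since $\langle *Y,\cdot\rangle$ annihilates $Y$ and $T\Sigma$ and equals $N_\pm>0$ on $\nu^\pm$. So we can glue $\hM$ using collars whose transversal vectors agree modulo $Y$. In this smooth structure, every continuous section of $\cT^*$ that annihilates $Y$ restricts to a continuous $1$-form on $M$.

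Next we derive two inequalities for $\phi$. Let $\cB=F|_{TM}$, $y=\cB(X/N,\cdot)$, and $z=d\phi/(2N)=\cE+y$. Put $Q=A(d\phi,d\phi)=\bg^{-1}(d\phi,d\phi)$. Since $\Ric(Y,Y)=0$,
\begin{equation}\label{boch}
\Box\phi=-2F_{\mu\nu}F^{\mu\nu}=4|z-y|^2-2|\cB|^2 .
\end{equation}
As $|X|\le N$, we have $2|y|^2\le|\cB|^2$. Where $\phi>0$ we can also decompose $F$ with respect to $Y/\sqrt\phi$ instead of $e_0$. These two observations give
\begin{equation}\label{ineq}
\Box\phi\le4|z|^2-8\langle z,y\rangle,\qquad \phi\,\Box\phi\le Q .
\end{equation}

\begin{lemma}\label{end}
$\phi$ has compact support.
\end{lemma}

\begin{proof}
Write $x=(x',x^n)$ in the end. The spatial components $\Omega^{ij}=|\det\bg|^{1/2}F^{ij}$ satisfy $\partial_i\Omega^{ij}=0$, so they define a closed $(n-2)$-form. Each sphere $\{x^n=c,\ |x'|=s\}$ in the end bounds a cap of a coordinate sphere. By Stokes' theorem, $\sum_{i<n}\Omega^{ni}x^i$ has mean zero on it.

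The $\bg$-gradients of $x^n$ and of $x^i$, $i<n$, are $Y+O(r^{-q})$ and $\partial_i+O(r^{-q})$. Also $F=O(r^{-1-q})$. So
\[
\Omega^{ni}=F(Y,\partial_i)+O(r^{-1-2q})=\tfrac12\partial_i\phi+O(r^{-1-2q}).
\]
The mean $\bar\phi(c,s)$ of $\phi$ over the sphere therefore satisfies $\partial_s\bar\phi=O(r^{-1-2q})$. Integrating from $s=\infty$ gives $\bar\phi=O(r^{-2q})$. Thus
\begin{equation}\label{L1}
\int_{\ell\le r\le2\ell}\phi\,dm=O(\ell^{\,n-2q}).
\end{equation}

By \eqref{ineq}, $\Box\phi\le d\phi(b)$ for a vector field $b\in C^1_{-1-q}$. Fix $0<\beta<\min(2,2q+2-n)$, and put $\psi=r^\beta-R_0^\beta$ on $\{r\ge R_0\}$. Then
\[
\sum_{i<n}\partial_i^2r^\beta=\beta r^{\beta-2}\Big(n-1+(\beta-2)\frac{|x'|^2}{r^2}\Big)\ge\beta^2r^{\beta-2}.
\]
The expression $\Box\psi+N^{-1}\dvg_g(N\psi b)$ differs from the left side by $O(r^{\beta-2-q})$, uniformly in $R_0$. For large $R_0$ it is therefore at least $\frac12\beta^2r^{\beta-2}$.

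Let $\zeta\ge0$ equal $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Multiply $\Box\phi-d\phi(b)\le0$ by $\psi\,\zeta(r/\ell)$, and integrate by parts over $\{r\ge R_0\}$ to remove all derivatives from $\phi$. The only boundary term is $\int_{r=R_0}N\phi\,A(d\psi,dr)/|dr|$, which is nonnegative. By \eqref{L1},
\[
\tfrac12\beta^2\int_{R_0\le r\le\ell}\phi\,r^{\beta-2}\,dm\le C\ell^{\,\beta-2+n-2q}\longrightarrow0 .
\]
So $\phi=0$ for $r\ge R_0$.
\end{proof}

\begin{lemma}\label{null}
$\phi\equiv0$.
\end{lemma}

\begin{proof}
The covector $d\phi=2F(Y,\cdot)$ is continuous across $\Sigma^*$. At a point of $(\Sigma\setminus\Sigma^*)\cup\partial M$, the function $\phi$ takes its minimum value $0$, and $\partial_\nu\phi=2N\cE(\nu)$. On $\Sigma\setminus\Sigma^*$ we also have $\partial_\nu\phi_-\le0\le\partial_\nu\phi_+$. By Proposition \ref{mult}(iii), $d\phi=0$ at all these points.

So $\phi$, extended by zero across $\partial M$, is a nonnegative $C^{1,1}$ function of compact support in the $Y$-adapted smooth structure. Taylor's formula then gives $|d\phi|_g^2\le C\phi$. Since $y\perp X$, we also have $|\langle d\phi,y\rangle|\le|y|Q^{1/2}$. The first inequality in \eqref{ineq} becomes
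\[
\Box\phi\le C\phi+CQ^{1/2}.
\]
Both $Q$ and $\Box\phi$ vanish almost everywhere on $\{\phi=0\}$, so the integrals below may be taken over $\{\phi>0\}$. By \eqref{green} and Cauchy--Schwarz,
\[
I_\ep:=\int\frac Q{(\phi+\ep)^2}\,dm=\int\frac{\Box\phi}{\phi+\ep}\,dm\le C+CI_\ep^{1/2}.
\]
Hence $I_\ep$ increases to a finite limit $I_0=\int Q\phi^{-2}dm$ as $\ep\downarrow0$. Consequently
\[
\int\frac{Q/\phi-\Box\phi}{\phi+\ep}\,dm\le I_0-I_\ep\longrightarrow0 .
\]
The integrand is nonnegative by \eqref{ineq}, and it increases as $\ep\downarrow0$. So $\phi\,\Box\phi=Q$. But \eqref{green} gives $\int\phi\,\Box\phi\,dm=-\int Q\,dm$, so $Q\equiv0$. Finally $Q\ge N^{-2}\phi|d\phi|_g^2$. Therefore $\phi$ is constant, and hence zero.
\end{proof}

Let $\cQ=Y^\perp/\R Y$ be the screen bundle. Its metric is positive definite.

\begin{lemma}\label{parallel}
$\nabla Y=0$.
\end{lemma}

\begin{proof}
Now $F(Y,\cdot)=0$, and \eqref{boch} gives $|\cB|^2=2|y|^2$. So $\cB$ vanishes on $X^\perp$, and $dY^\flat=2F$ vanishes on $Y^\perp$. By Frobenius' theorem, locally in the interior $Y^\flat=e^{2w}du$ with $u,w$ independent of $t$. Then $F=dw\wedge Y^\flat$, that is,
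\[
\nabla_UY=dw(U)\,Y-\langle U,Y\rangle\nabla w .
\]
The class $\Xi$ of $\nabla w$ in $\cQ$ is determined by $F$. So $\Xi$ is globally defined, smooth on $\hM$, continuous across $\Sigma^*$, and $O(r^{-1-q})$.

The fields $Y$ and $\nabla w$ commute. Hence $\nabla^\mu F_{\mu\nu}=0$ reduces to $\Box w=0$. For the same reason, the Hessian endomorphism $\mathsf H$ of $w$ satisfies $\mathsf HY=\nabla_{\nabla w}Y=|\Xi|^2Y$.

Being self-adjoint, $\mathsf H$ preserves $Y^\perp$ and acts by $|\Xi|^2$ on $\cT/Y^\perp$. On $\cQ$ it induces the symmetric map $\overline{\mathsf H}U=\nabla_U\Xi$, whose trace is therefore $-2|\Xi|^2$. Since $\Ric(\nabla w,\nabla w)=0$, Bochner's formula gives
\begin{equation}\label{Xi}
\tfrac12\Box|\Xi|^2=\tr\mathsf H^2=2|\Xi|^4+|\overline{\mathsf H}|^2\ge2|\Xi|^4 .
\end{equation}

We claim that $\overline{\mathsf H}$ is continuous across $\Sigma^*$. If $U\in T\cS\cap Y^\perp$, then $[K](U,\cdot)=0$, so the operators $\nabla_U$ of the two sides agree. Thus $\overline{\mathsf H}U$ is continuous. Such vectors $U$ and $\bn$ span $\cQ$. By symmetry only the entry $\langle\overline{\mathsf H}\bn,\bn\rangle$ remains, and the trace determines it.

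Therefore $\bn(|\Xi|^2)=2\langle\overline{\mathsf H}\bn,\Xi\rangle$ is continuous and \eqref{green} applies. With $\zeta_\ell=\zeta(r/\ell)$ as before, \eqref{Xi} gives
\[
4\int\zeta_\ell|\Xi|^4\,dm\le\int|\Xi|^2\,\Box\zeta_\ell\,dm=O(\ell^{\,n-4-2q})\longrightarrow0 .
\]
So $\Xi=0$ and $F=0$.
\end{proof}

\section{Proof of the rigidity statements}

\begin{proof}[Proof of Theorem \ref{main}(b)]
\emph{Step 1: topology.} In the $Y$-adapted smooth structure, $\vartheta=Y^\flat|_{TM}$ is a closed, nowhere vanishing, locally Lipschitz $1$-form. It defines a $C^1$ foliation, and the components of $\partial M$ are leaves. In the end $\{r\ge R_1\}$, with $R_1$ large, we have $\vartheta=du$, where $du=dx^n+O(r^{-q})$ and $\partial_nu\ge\frac12$. Fix $c_0>\max_{r=R_1}u$. The set $L_0=\{u=c_0\}$ in this end meets each vertical line exactly once. It is a leaf diffeomorphic to $\R^{n-1}$.

Choose a bounded, locally Lipschitz vector field $Z$ with $\vartheta(Z)=1$. Its flow shifts the local primitives of $\vartheta$ by constants. It fills a collar of $\partial M$ with compact leaves, and for short times it carries any leaf homeomorphically onto the neighboring leaves. By connectedness all leaves are homeomorphic to $L_0$. Hence $\partial M=\emptyset$ and the flow is complete.

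The orbit of each leaf is open, so the flow map $\R\times L_0\to M$ is onto. A forward trajectory from $L_0$ stays in the part of the end where $u>c_0$, so the map is injective. It is thus a homeomorphism. In particular $u$ extends to $M$, and its level sets are the leaves.

\emph{Step 2: the leaves are flat.} By Sard's theorem, almost every $c$ is a regular value of the smooth function $u|_\Sigma$. Fix such a $c$. The leaf $L=\{u=c\}$ meets $\Sigma$ transversally, and $L\cap\Sigma\subset\Sigma^*$.

The isometry $TL\cong\cQ|_L$ takes the Levi-Civita connection of $L$ to the connection induced by $\nabla$, because the latter is metric and torsion-free. The tensor $\Rm$ vanishes when one argument is $Y$. So the curvature and Ricci tensors of $L$ are the restrictions of $\Rm$ and $\Ric$. Hence $L$ is Ricci-flat away from $\Sigma$.

The second fundamental forms of $L\cap\Sigma$ in $L$ are restrictions of $K_\pm$ to vectors in $Y^\perp$. They agree by Lemma \ref{einstein}. In Gaussian coordinates about $L\cap\Sigma$, Ricci-flatness expresses the second normal derivative of the metric through lower normal derivatives. By induction all derivatives match, so $L$ is a smooth Ricci-flat manifold.

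The leaf $L$ is complete. Its end is a graph over $\{|x'|>R_1\}$ whose slope tends to zero, so its asymptotic volume ratio is at least one. By the Bishop--Gromov theorem, $L$ is isometric to $\R^{n-1}$. By density of the regular values, $\Rm$ vanishes everywhere on quadruples of vectors in $Y^\perp$.

\emph{Step 3: the remaining curvature components.} By Step 2, the formula
\[
\mathsf C(U,V,W)=\Rm(U,V,W,Z),\qquad\langle Z,Y\rangle=1,
\]
defines a tensor on $\cQ$ that does not depend on $Z$. Fix $L$ as in Step 2 and a parallel vector field $W$ on $L$. Away from $\Sigma$, the $2$-form $\mathsf C(\cdot,\cdot,W)$ on $L$ is closed, by the second Bianchi identity. It is co-closed by the contracted Bianchi identity, because
\[
\nabla\Ric=d\rho\otimes Y^\flat\otimes Y^\flat,\qquad\nabla_Y\Rm=0,\qquad(\nabla\Rm)(Y,\cdot,\cdot,\cdot)=0 .
\]

We check that $\mathsf C$ is continuous across $\Sigma^*$. We have $[K]=\sigma Y^\flat\otimes Y^\flat$ and $K_\pm(Y,\cdot)=0$, and $Y$ is parallel on $\cS$. There are three kinds of components.
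\begin{itemize}
\item By the Gauss equation, the jump of the tangential part of $\Rm$ is a multiple of the Kulkarni--Nomizu product of $K_-+K_+$ with $[K]$.
\item By the Codazzi equation, the components with one $\bn$ jump by an antisymmetrization of $d\sigma\otimes Y^\flat\otimes Y^\flat$.
\item The components $\Rm(\bn,\cdot,\cdot,\bn)$ equal $\Ric$ minus a trace of the tangential part. Their jump is a multiple of $Y^\flat\otimes Y^\flat$.
\end{itemize}
Every term of $[\Rm]$ thus contains two factors $Y^\flat$. So $[\Rm]$ vanishes when three arguments lie in $Y^\perp$, and $[\mathsf C]=0$.

It follows that $\mathsf C(\cdot,\cdot,W)$ is weakly closed and co-closed on $L\cong\R^{n-1}$. Its components are harmonic and $O(r^{-2-q})$, so they vanish. By density $\mathsf C\equiv0$. Together with Step 2, this gives $\Rm(U,V,\cdot,\cdot)=0$ for all $U,V\in Y^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
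By (a), $P=0$, so the construction of $Y$ applies to every unit vector $\hat a$. Choose $n+1$ of the null vectors $a$ that form a basis of Minkowski space $\R^{n,1}$. The corresponding sections are parallel and continuous. Their inner products are therefore constant, and equal to their values at infinity. These sections define a parallel isometry $\Psi:\cT\to M\times\R^{n,1}$ that is continuous across $\Sigma$.

The $\R^{n,1}$-valued $1$-form $\Psi|_{TM}$ is closed on $\hM$, because $k$ is symmetric. Its two pullbacks to $\Sigma$ agree. As $M$ is simply connected, it equals $d\iota$ for a continuous, piecewise smooth map $\iota:M\to\R^{n,1}$. This map induces $g$, has unit normal $\Psi(e_0)$, and has second fundamental form $k$. Its normal frames satisfy \eqref{boost} because $\Psi$ is continuous.

Let $\pi:\R^{n,1}\to\R^n$ be the spatial projection. Use the smooth structure adapted, as in Section 5, to the timelike section $\Psi^{-1}(1,0)$. In it, $\pi\circ\iota$ is a $C^1$ local diffeomorphism. It does not decrease lengths and $M$ is complete, so it is a covering of $\R^n$. Hence it is a homeomorphism, and $\iota(M)$ is an entire graph.
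\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(d)]
Let $G^g=\Ric_g-\frac12R_gg$. Since $X=Y-Ne_0$, we have $\Rm(e_0,X,\cdot,\cdot)=0$. The Gauss equation and $\mu=\rho N^2=\rho|X|^2$ then give
\[
\Ric_g(X,\cdot)=\mu\,g(X,\cdot)+O(|k|^2),\qquad\tfrac12R_g=\mu+O(|k|^2).
\]
So $G^g(X,\cdot)=O(|k|^2)$. As $X=\partial_n+O(r^{-q})$, it follows that
\begin{equation}\label{Gn}
G^g(\partial_n,\cdot)=O(r^{-2-2q}).
\end{equation}

Consider the vector field dual to $G^g(x^i\partial_i,\cdot)$. By the Bianchi identity its divergence is $O(r^{-n-q_0})$, which is integrable. Its flux through $S_r$ tends to $-(n-2)c_nE$; this is the curvature formula for the ADM energy \cite{MT}.

For $s\ge\ell$ and $0\le j\le m-1$, let $\Phi_j(\ell,s)$ be the flux through the band
\[
\{|x'|=s,\ |x^n-2j\ell|\le\ell\}.
\]
By \eqref{Gn}, the flux through any part of a hyperplane $\{x^n=c\}$ with $|c|\ge\ell$ is $O(\ell^{\,n-2-2q})$. The divergence theorem therefore gives, as $\ell\to\infty$ and uniformly in $s\ge\ell$,
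\begin{equation}\label{flux}
\Phi_0\to-(n-2)c_nE,\qquad\Phi_j\to0\quad(j\ge1).
\end{equation}

Now fix $\ell$ and let $s\to\infty$. Up to an error $O(s^{n-3-2q})$, the flux $\Phi_j$ is the Euclidean integral of $s^{-1}\sum_{i,l<n}G^g_{il}x^ix^l$ over the band. Since $G^g\in C^{m-2,\alpha}_{-2-q}$, its difference of order $m-1$ in $x^n$, with step $2\ell$, is $O(s^{-q-m-\alpha})$. Hence
\[
\sum_{j=0}^{m-1}(-1)^j\binom{m-1}j\Phi_j(\ell,s)=O(s^{\,n-1-q-m-\alpha})+o(1)\longrightarrow0 .
\]
Comparing with \eqref{flux} gives $E=0$. For $n=3,4$ we have $q>\frac{n-2}2\ge n-3$, so $m=2$ suffices.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bartnik} R. Bartnik, \emph{Phase space for the Einstein equations}, Comm. Anal. Geom. 13 (2005).
\bibitem{BW} S. Brendle, Y. Wang, \emph{A dimension descent scheme for the positive mass theorem in arbitrary dimension}, arXiv:2604.08473; \emph{On the spacetime positive energy theorem in arbitrary dimension}, arXiv:2604.18561.
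\bibitem{BY} J. D. Brown, J. W. York, \emph{Quasilocal energy and conserved charges derived from the gravitational action}, Phys. Rev. D 47 (1993).
\bibitem{CH} J. Corvino, L.-H. Huang, \emph{Localized deformation for initial data sets with the dominant energy condition}, Calc. Var. PDE 59 (2020).
\bibitem{EHLS} M. Eichmair, L.-H. Huang, D. A. Lee, R. Schoen, \emph{The spacetime positive mass theorem in dimensions less than eight}, J. Eur. Math. Soc. 18 (2016).
\bibitem{EKM} A. Ellithy, V. Kakkat, S. McCormick, \emph{DEC fill-ins, the Bartnik--Bray inner mass, and positive mass theorems with untrapped boundary}, arXiv:2611.33076.
\bibitem{FHH} G. Frenck, B. Hanke, S. Hirsch, \emph{The lock principle for scalar curvature}, arXiv:2602.10932.
\bibitem{Gl} J. Gl\"ockle, \emph{Initial data sets with dominant energy condition admitting no smooth dec spacetime extension}, arXiv:2308.00643.
\bibitem{HH} S. Hirsch, L.-H. Huang, \emph{Monotonicity of causal Killing vectors and geometry of ADM mass minimizers}, arXiv:2510.10306.
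\bibitem{HKLZ} S. Hirsch, M. Khuri, M. Lesourd, Y. Zhang, \emph{The hyperboloidal and spacetime positive mass theorem in all dimensions}, arXiv:2604.24746.
\bibitem{HZ} S. Hirsch, Y. Zhang, \emph{Initial data sets with vanishing mass are contained in pp-wave spacetimes}, arXiv:2403.15984.
\bibitem{HL1} L.-H. Huang, D. A. Lee, \emph{Equality in the spacetime positive mass theorem}, Comm. Math. Phys. 376 (2020); Part II, Calc. Var. PDE 64 (2025).
\bibitem{HL2} L.-H. Huang, D. A. Lee, \emph{Bartnik mass minimizing initial data sets and improvability of the dominant energy scalar}, J. Differential Geom. 126 (2024).
\bibitem{Israel} W. Israel, \emph{Singular hypersurfaces and thin shells in general relativity}, Nuovo Cimento B 44 (1966).
\bibitem{JW} H. C. Jang, A. F. Wood, \emph{A spacetime positive mass theorem with corners via mollification}, arXiv:2607.19320.
\bibitem{KKL} D. Kazaras, M. Khuri, M. Lin, \emph{The positive mass theorem for creased initial data}, arXiv:2508.17585.
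\bibitem{LLU} D. A. Lee, M. Lesourd, R. Unger, \emph{Density and positive mass theorems for initial data sets with boundary}, Comm. Math. Phys. 395 (2022).
\bibitem{LS} T. Leistner, D. Schliebner, \emph{Completeness of compact Lorentzian manifolds with abelian holonomy}, Math. Ann. 364 (2016).
\bibitem{Lin} M. Lin, \emph{Symmetrizing black hole horizons and a positive mass theorem for spin creased initial data}, Ph.D. thesis, Duke University, 2024.
\bibitem{Miao} P. Miao, \emph{Positive mass theorem on manifolds admitting corners along a hypersurface}, Adv. Theor. Math. Phys. 6 (2002).
\bibitem{MT} P. Miao, L.-F. Tam, \emph{Evaluation of the ADM mass and center of mass via the Ricci tensor}, Proc. Amer. Math. Soc. 144 (2016).
\bibitem{ST} Y. Shi, L.-F. Tam, \emph{Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature}, J. Differential Geom. 62 (2002).
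\bibitem{Tsang} T.-Y. Tsang, \emph{On a spacetime positive mass theorem with corners}, arXiv:2109.11070.
\end{thebibliography}
\end{document}
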